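\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\CAlg}{\mathrm{CAlg}}
\def\co{\colon\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{E-infinity Topological Equivalences and Connective Covers}
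\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bay\i nd\i r proved that $E_\infty$ topological equivalence implies quasi-isomorphism for the $E_\infty$ $\Z/(m)$--DGAs whose connective cover is discrete. We find the optimal form of this theorem for every connective cover $B$ and every ground ring $R$. The number of quasi-isomorphism classes in the $E_\infty$ topological equivalence class is at most the number of homotopy classes of commutative ring maps $HR\to HB$, and we show that this bound is attained for every $B$.

This follows from a result on ring spectra: every connective commutative ring spectrum $B$ is the connective cover of one whose self-equivalences all restrict to the identity of $B$. If $\pi_0B$ has no non-trivial idempotents, then the group of self-equivalences of $B$ that extend can be prescribed arbitrarily.
\end{abstract}

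\maketitle

\section{Introduction}

Dugger and Shipley discovered that the Eilenberg--Mac Lane ring spectrum of a differential graded algebra (DGA) need not determine its quasi-isomorphism class \cite{DS}. Bay\i nd\i r took up the commutative version of this problem in \cite{Bay}. For a commutative ring $R$, the equivalence of Richter and Shipley \cite{RS} assigns a commutative $HR$--algebra $HX$ to each $E_\infty$ $R$--DGA $X$. One asks how much is lost when $HX$ is only regarded as an algebra over the sphere spectrum $\Sp$.

\begin{definition}
An \emph{$E_\infty$ topological equivalence} between $E_\infty$ $R$--DGAs $X$ and $Y$ is an equivalence $HX\simeq HY$ of commutative $\Sp$--algebras. We write $\mathcal T(X)$ for the set of quasi-isomorphism classes of $E_\infty$ $R$--DGAs that are $E_\infty$ topologically equivalent to $X$.
\end{definition}

Our starting point is the following result. Grading is homological, and co-connective means that the homology vanishes in positive degrees.

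\begin{theorem}[{\cite[Theorem 1.3]{Bay}}]\label{old}
If $X$ is a co-connective $E_\infty$ $\Z/(m)$--DGA, then $\mathcal T(X)$ has one element.
\end{theorem}

The hypothesis says that the connective cover $\tau_{\geq0}X$ is discrete. In this work, we determine exactly what an arbitrary connective cover implies about the size of $\mathcal T(X)$.

Let $[-,-]$ denote homotopy classes of commutative $\Sp$--algebra maps, and let $\Aut(-)$ denote the group of homotopy classes of self-equivalences of a commutative $\Sp$--algebra. If $X$ has connective cover $B$ and $f\in[HR,HB]$, then the composite $HR\to HB\to HX$ defines a new $E_\infty$ $R$--DGA $X_f$. This gives a function
\begin{equation}\label{twist}
[HR,HB]\longrightarrow\mathcal T(X),\qquad f\mapsto X_f.
\end{equation}

\begin{theorem}\label{main}
Let $R$ be a commutative ring and let $B$ be a connective $E_\infty$ $R$--DGA.
\begin{enumerate}
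\item For every $X$ with connective cover $B$, the function \eqref{twist} is surjective, and its fibers are the orbits of a subgroup of $\Aut(HB)$.
\item There is an $X$ with connective cover $B$ for which \eqref{twist} is a bijection.
\item If $H_0B$ has no idempotents other than $0$ and $1$, then for every subgroup $G$ of $\Aut(HB)$ there is an $X$ with connective cover $B$ for which the fibers of \eqref{twist} are the orbits of $G$.
\end{enumerate}
\end{theorem}

Part (1) is a formal extension of the argument in \cite{Bay}. Parts (2) and (3) are the new content. They require no finiteness or boundedness of $R$ or $B$.

\begin{corollary}\label{iff}
The set $\mathcal T(X)$ has one element for every $E_\infty$ $R$--DGA $X$ with connective cover $B$ if and only if $[HR,HB]$ has one element.
\end{corollary}

For discrete $B$, the set $[HR,HB]$ consists of the ring homomorphisms $R\to B$, so this contains Theorem \ref{old}. We deduce Theorem \ref{main} from the following result, in which no ground ring appears.

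\begin{theorem}\label{spectra}
Let $B$ be a connective commutative $\Sp$--algebra and let $G$ be a subgroup of $\Aut(B)$. Assume either that $G$ is trivial or that $\pi_0B$ has no idempotents other than $0$ and $1$. Then there is a commutative $\Sp$--algebra $X$ with $\tau_{\geq0}X\simeq B$ such that the image of $\Aut(X)\to\Aut(B)$ is $G$.
\end{theorem}

\begin{remark}
The condition on idempotents cannot be dropped. A splitting $B=B_1\times B_2$ splits $X$ as well. So if $(g_1,g_2)$ extends to $X$, then so does $(g_1,1)$. We also note that the $X$ we construct has large homotopy groups and is unbounded below. We do not claim that it can be chosen of finite type.
\end{remark}

The condition in Corollary \ref{iff} holds for many DGAs that are far from discrete.

\begin{theorem}\label{free}
Let $B$ be a connective $E_\infty$ $\F_p$--DGA with $H_1B=0$. There is a map of connective $E_\infty$ $\F_p$--DGAs $B\to B'$ such that
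\begin{enumerate}
\item $H_*B'$ is a free $H_*B$--module on $1$ and on classes of positive even degrees, and
\item $\mathcal T(X)$ has one element for every $X$ with connective cover $B'$.
\end{enumerate}
\end{theorem}

For instance, the homology of $B'$ can be non-zero in all degrees greater than one. In a range, the bound of Theorem \ref{main} is computed by one Dyer--Lashof operation. For $p=2$, read $\mathrm Q^3$ in place of $\beta\mathrm Q^2$.

\begin{theorem}\label{coker}
Let $B$ be a connective $E_\infty$ $\F_p$--DGA with $H_iB=0$ for $i=1$ and for $i>4p-3$. There is a natural bijection
\[
[H\F_p,HB]\cong\operatorname{coker}\big(\beta\mathrm Q^2\co H_2B\to H_{4p-3}B\big).
\]
\end{theorem}

By \cite[Theorem 1.6]{Bay}, if an $E_\infty$ $\F_p$--DGA $X$ has $H_1X=0$, then all members of $\mathcal T(X)$ are equivalent as $H_\infty$ $\F_p$--algebras. Nevertheless, there can be any number of them.

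\begin{corollary}\label{card}
For every prime $p$ and every finite or infinite cardinal $\kappa\geq1$, there is an $E_\infty$ $\F_p$--DGA $X$ with $H_0X=\F_p$ and $H_1X=0$ such that $\mathcal T(X)$ has exactly $\kappa$ elements.
\end{corollary}

Section \ref{previous} recalls earlier work and reduces Theorem \ref{main} to Theorem \ref{spectra}. In Section \ref{forgetful} we show that the diagram of all finitely generated free commutative $B$--algebras has no non-trivial automorphisms, even after the $B$--algebra structures are forgotten. In Section \ref{face} we store this diagram in the negative degrees of a single ring spectrum. Theorems \ref{free} and \ref{coker} and Corollary \ref{card} are proved in Section \ref{examples}. The proof of Theorem \ref{spectra}, which does not use that section, is completed in Section \ref{proof}.

\textbf{Notation} We work with $\infty$--categories as in \cite{HA}, and $\CAlg$ is the $\infty$--category of commutative $\Sp$--algebras. A map $A\to A'$ in $\CAlg$ is an \emph{epimorphism} if $A'\wedge_AA'\simeq A'$. In this case, the space of extensions to $A'$ of a given map out of $A$ is empty or contractible. A \emph{chain} in a poset is a finite totally ordered subset.

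\section{Previous results on topological equivalences}\label{previous}

The first $E_\infty$ DGAs with more than one element in $\mathcal T(X)$ are those of \cite[Example 5.1, Theorems 5.3 and 5.4]{Bay}. In each of them, two maps from $H\F_p$ or $H\Z$ into one ring spectrum are given. Products and Dyer--Lashof operations then show that no self-equivalence carries one map to the other. For associative DGAs, Bay\i nd\i r and Land found infinitely many quasi-isomorphism classes over $\Z$ with one underlying ring spectrum \cite[Theorem C]{BL}.

Controlling the self-equivalences is the essential difficulty in such examples. This is made precise by the next statement, which is implicit in \cite[Section 6]{Bay}.

\begin{proposition}\label{orbits}
Let $X$ be an $E_\infty$ $R$--DGA with connective cover $B$, and let $G$ be the image of $\Aut(HX)\to\Aut(HB)$. Then \eqref{twist} induces a bijection $[HR,HB]/G\cong\mathcal T(X)$.
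\end{proposition}

\begin{proof}
A commutative $HR$--algebra is an object of $\CAlg$ under $HR$. Hence every element of $\mathcal T(X)$ is represented by a map $HR\to HX$. Two maps $f$ and $g$ represent the same element exactly when $\alpha f\simeq g$ for some self-equivalence $\alpha$ of $HX$. Since $HR$ is connective, $[HR,HB]\to[HR,HX]$ is a bijection, and it is equivariant for $\Aut(HX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Proposition \ref{orbits}. For (2) and (3), apply Theorem \ref{spectra} to $HB$. The resulting ring spectrum is a commutative $HR$--algebra through its connective cover, so it corresponds to an $E_\infty$ $R$--DGA with connective cover $B$. Now apply Proposition \ref{orbits}.
\end{proof}

The same proof works with $HR$ replaced by any connective commutative $\Sp$--algebra.

\section{Endomorphisms of the forgetful functor}\label{forgetful}

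In this section and the next, $B$ is a non-zero connective commutative $\Sp$--algebra. Let $\mathcal P$ be the full subcategory of commutative $B$--algebras on the free algebras
\[
B\{x_1,\dots,x_k\}=\bigvee_{j\geq0}\Sym^j_B(B^k),\qquad k\geq0.
\]
The ring $\pi_0B\{x_1,\dots,x_k\}$ is the polynomial ring over $\pi_0B$. Let $U\co\mathcal P\to\CAlg$ be the forgetful functor.

\begin{proposition}\label{rigid}
A natural transformation $\eta\co U\to U$ that induces isomorphisms on $\pi_0$ is homotopic to the identity.
\end{proposition}

We use standard properties of Day convolution; see \cite[Section 2.2.6]{HA} and \cite{Nik}. Day convolution on $\mathcal F=\mathrm{Fun}(\mathcal P,\mathrm{Sp})$, with respect to coproducts in $\mathcal P$, is the pointwise smash product. Its commutative algebras are the functors $\mathcal P\to\CAlg$.

Choose a small stable full subcategory $\mathcal V$ of $B$--modules that is closed under $\wedge_B$ and contains the underlying modules of the objects of $\mathcal P$. Let $\mathcal M$ be the category of exact functors $\mathcal V\to\mathrm{Sp}$, with the localized Day convolution. For $M\in\mathcal V$, let $h(M)\in\mathcal M$ be the mapping spectrum functor corepresented by $M$. The unit $\one=h(B)$ is the forgetful functor.

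Restriction along the symmetric monoidal functor $\mathcal P\to\mathcal V$ has a symmetric monoidal left adjoint $\D\co\mathcal F\to\mathcal M$, and
\[
\D\big(\Sigma^\infty_+\map_{\mathcal P}(C,-)\big)=h(C).
\]
The restriction of the commutative algebra $\one$ is $U$. Therefore endomorphisms of $U$ correspond to commutative algebra maps $\D U\to\one$.

The functor $\Sigma^\infty\Omega^\infty$ is lax symmetric monoidal. So $Q=\Sigma^\infty\Omega^\infty U$ is a commutative algebra in $\mathcal F$ with an algebra map $Q\to U$. As $\Omega^\infty U$ is corepresented by $B\{x\}$, we have $\D Q=h(\Sym^{\geq1}_B(B))$. Projection onto $\Sym^1_B(B)=B$ defines a map $e\co\one\to\D Q$. We also write $e$ for its image in $\D U$.

\begin{proof}[Proof of Proposition \ref{rigid}]
Let $\tilde\eta\co\D U\to\one$ be adjoint to $\eta$. By the Yoneda lemma, $\tilde\eta\circ e\in\pi_0B$ is the coefficient of $x$ in the polynomial $\eta(x)\in\pi_0B[x]$. Naturality for the map $B\{x\}\to B$ sending $x$ to $0$ shows that the automorphism of $\pi_0B[x]$ induced by $\eta$ carries the ideal $(x)$ onto itself. Hence this coefficient is a unit, and $\tilde\eta$ factors through the commutative algebra $(\D U)[e^{-1}]$.

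The adjoint of the identity factors in the same way. By Lemma \ref{unit} below, $(\D U)[e^{-1}]$ is the initial commutative algebra, so the two factorizations are homotopic.
\end{proof}

The calculation in the lemma resolves the additive group by its powers, in the manner of Breen \cite{Breen}.

\begin{lemma}\label{unit}
The unit map $\one\to(\D U)[e^{-1}]$ is an equivalence.
\end{lemma}

\begin{proof}
For a connective spectrum $V$, the object $\Sigma^\infty\Omega^\infty(U\wedge V)$ is a $Q$--module. Put
\[
\Theta(V)=\D\big(\Sigma^\infty\Omega^\infty(U\wedge V)\big)[e^{-1}].
\]
The functor $\Theta$ preserves sifted colimits, since $\Omega^\infty$ does so on connective spectra \cite[Proposition 1.4.3.9]{HA}.

Let $V$ be a wedge of $k$ copies of $\Sp$. Then $\Omega^\infty(U\wedge V)$ is corepresented by $B\{y_1,\dots,y_k\}$, and the action of $\Omega^\infty U$ on it is corepresented by
\[
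B\{y_1,\dots,y_k\}\to B\{x\}\wedge_BB\{y_1,\dots,y_k\},\qquad y_i\mapsto xy_i.
\]
By freeness, this lifts to a map of bigraded algebras that sends $\Sym^j$ to $\Sym^j\wedge_B\Sym^j$. Taking the coefficient of $x$, we see that $e$ acts on
\[
\D\big(\Sigma^\infty\Omega^\infty(U\wedge V)\big)=h(B^k)\vee h(\Sym_B^{\geq2}(B^k))
\]
as the projection onto the first summand. Thus $\Theta(V)=h(B^k)$, and $\Theta$ preserves finite wedges of copies of $\Sp$. These wedges freely generate the connective spectra under sifted colimits, so $\Theta$ preserves all colimits. The case $k=1$ also shows that $e\co\one\to(\D Q)[e^{-1}]$ is an equivalence. Since $e$ is invertible in the target, the unit map of $(\D Q)[e^{-1}]$ is an equivalence too.

Finally, $U\simeq\colim_q\Sigma^{-q}\Sigma^\infty\Omega^\infty(U\wedge S^q)$ as $Q$--modules. This gives
\[
(\D U)[e^{-1}]\simeq\colim_q\Sigma^{-q}\Theta(S^q).
\]
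All transition maps are equivalences because $\Theta$ preserves suspensions. So the algebra map $(\D Q)[e^{-1}]\to(\D U)[e^{-1}]$ is an equivalence.
\end{proof}

\section{Face rings of diagrams of ring spectra}\label{face}

We now build one ring spectrum $Y$ from which $U$ can be recovered. Replacing a diagram by a single algebra is an idea of Gerstenhaber and Schack in the associative setting \cite{GS}. Our $Y$ is a version of the face ring of a simplicial complex \cite{Stanley}, with coefficients that vary from face to face. We allow rational exponents, as in almost ring theory \cite{GR}, so that passing to a face is an epimorphism.

\subsection{The construction}
We need variables of negative degree. We obtain them from maps into Picard spectra; compare \cite{Lawson}.

\begin{lemma}\label{periodic}
There are even integers $d_n>n$ with $d_n\mid d_{n+1}$, and a tower $\cdots\to L_1\to L_0$ of $\Z$--graded commutative $\Sp$--algebras, with the following properties. The weight zero part of $L_n$ is $\tau_{\leq n}\Sp$, and $\pi_*L_n=(\pi_*\tau_{\leq n}\Sp)[u_n^{\pm1}]$, where $u_n$ has weight $d_n$ and degree $-d_n$. The element $u_{n+1}$ maps to a power of $u_n$.
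\end{lemma}

\begin{proof}
The $\tau_{\leq n}\Sp$--modules equivalent to shifts of the unit form a grouplike symmetric monoidal $\infty$--groupoid, that is, a connective spectrum $\mathfrak p_n$. The fiber of $\mathfrak p_n\to H\pi_0\mathfrak p_n=H\Z$ has finitely many non-zero homotopy groups, all of them finite. Its identity map therefore has finite order.

It follows that the map $H(d\Z)\to H\Z$ given by $j\mapsto-j$ lifts to $\mathfrak p_n$ for some $d>0$, and that any two lifts agree after $d$ is replaced by a multiple. Inductively, choose lifts $\ell_n\co H(d_n\Z)\to\mathfrak p_n$ such that the image of $\ell_{n+1}$ in $\mathfrak p_n$ is homotopic to the restriction of $\ell_n$. We may take $d_n$ even and greater than $n$.

Each $\ell_n$ is a symmetric monoidal functor $j\mapsto\Sigma^{-j}\tau_{\leq n}\Sp$. Extending it by zero from $d_n\Z$ to $\Z$ gives $L_n$, and the homotopies give the maps of the tower. The signs of the generators $u_n$ are chosen inductively.
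\end{proof}

Every small $\infty$--category is a localization of a poset; see \cite{BK} and \cite[Tag 02MD]{Ker}. Choose a poset $P$ and a localization
\[
P\to\mathcal P\times\mathbb N^{\mathrm{op}},\qquad x\mapsto(C_x,n_x).
\]
In particular, restriction of functors along this map is fully faithful, and $P$ is infinite. Put $E(x)=\tau_{\leq n_x}C_x$ and $d_x=d_{n_x}$. Note that $d_y$ divides $d_x$ when $x\leq y$.

Let $\mathcal L$ be the poset of chains in $P$, including the empty chain, with a greatest element $\infty$ adjoined. A finite subset of $P$ that is not a chain will stand for $\infty$. With this convention, joins in $\mathcal L$ are unions. Define a functor $\widetilde E$ from $\mathcal L$ to graded commutative $B$--algebras by
\[
\widetilde E(\emptyset)=B,\qquad \widetilde E(\infty)=0,\qquad
\widetilde E(\sigma)=E(x)\wedge_{\tau_{\leq n_x}\Sp}L_{n_x}\quad\text{where }x=\max\sigma .
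\]
Since joins are coproducts, this is the same as a lax symmetric monoidal functor $(\sigma,j)\mapsto\widetilde E(\sigma)_j$ from $\mathcal L\times\Z$ to $B$--modules \cite[Theorem 2.4.3.18]{HA}.

Let $\Gamma$ be the group of finitely supported functions $a\co P\to\Q$ whose weight $|a|=\sum_xa_x$ is an integer. Let $\delta_x$ be the indicator function of $x$. A \emph{labelling} of a submonoid $M\subseteq\Gamma$ is a function $\rho\co M\to\mathcal L$ with $\rho(a)\leq\rho(a+b)$ for all $a,b\in M$. The function $a\mapsto(\rho(a),|a|)$ is then lax symmetric monoidal, so
\[
\langle M,\rho\rangle=\bigvee_{a\in M}\widetilde E(\rho(a))_{|a|}
\]
is a $\Gamma$--graded commutative $B$--algebra. This construction is functorial for enlarging $M$ and increasing $\rho$. Raising some labels to $\infty$ deletes the corresponding summands.

Suppose that $\rho(a)$ is a chain with maximum $x$. The $a$--summand is zero unless $d_x$ divides $|a|$. If it does, the summand is $\Sigma^{-|a|}E(x)$, and we write $t^a$ for the generator given by the appropriate power of $u_{n_x}$. We set $t^a=0$ if $\rho(a)=\infty$. Since $d_x>n_x$, we have:
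\begin{equation}\label{degrees}
\text{the $a$--summand lies in degrees $<0$ if $|a|>0$, and in degrees $>0$ if $|a|<0$.}
\end{equation}
Also, multiplication by a monomial $t^b$ is an equivalence from the $a$--summand to the $(a+b)$--summand whenever $\rho(a)=\rho(a+b)$.

\begin{definition}
Let $Y=\langle\{a\in\Gamma: a_x\geq0\text{ for all }x\},\supp\rangle$, and put $t_x=t^{d_x\delta_x}\in\pi_*Y$.
\end{definition}

By \eqref{degrees}, $\tau_{\geq0}Y=B$.Replacing $\widetilde E(\sigma)_j$ by its truncation $\tau_{\leq-j}$ is compatible with products, because $\widetilde E(\sigma)_j$ is $(-j)$--connective. Running the construction with these truncations gives a map $Y\to\overline Y$, where $\tau_{\geq0}\overline Y=H\pi_0B$. The graded ring $\Lambda=\pi_*\overline Y$ has the same monomials as $\pi_*Y$, with coefficients in the rings $\pi_0E(x)$. The map $\pi_*Y\to\Lambda$ is onto.

Let $J_x\subset\Lambda$ be the sum of the $a$--summands with $a_x>0$. This is an ideal, and raising labels to $\infty$ gives a commutative $\overline Y$--algebra with homotopy ring $\Lambda/J_x$. The ideals $J_x$ and $(t_x)$ have the same radical: $t_x\in J_x$, and $t_x$ divides $(ct^a)^k$ as soon as $ka_x>d_x$.

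\subsection{Recovering the diagram}

\begin{proposition}\label{decode}
Let $\gamma\co Y\to Y$ be a map in $\CAlg$. Suppose that $\pi_*\gamma$ covers an automorphism $\bar\gamma$ of $\Lambda$ with $\bar\gamma(J_x)=J_x$ for all $x\in P$. Then $\tau_{\geq0}\gamma\co B\to B$ is homotopic to the identity.
\end{proposition}

Let $T$ be the poset of pairs $(\tau,\sigma)$ of non-empty chains with $\tau\subseteq\sigma$, where $(\tau,\sigma)\leq(\tau',\sigma')$ means $\tau\subseteq\tau'$ and $\sigma\supseteq\sigma'$. Put
\[
M_\tau=\{a\in\Gamma:a_y\geq0\text{ for }y\notin\tau\},\qquad Y_\tau=\langle M_\tau,\tau\cup\supp\rangle.
\]
Let $Y_{\tau,\sigma}$ be obtained from $Y_\tau$ by raising the label of $a$ to $\infty$ whenever $\supp a\not\subseteq\sigma$. The algebras $Y_{\tau,\sigma}$ form a functor on $T$ under $Y$. Let $W_{\tau,\sigma}$ be the part of $Y_{\tau,\sigma}$ with $|a|=0$.

Define $\mu\co T\to P$ by $\mu(\tau,\sigma)=\min\sigma$, and let $\mu_*$ denote right Kan extension. The maps $E(\min\sigma)\to E(\max\tau)\to W_{\tau,\sigma}$ into the $0$--summand define a map $E\to\mu_*W$ of functors under $B$. We prove Proposition \ref{decode} using Lemmas \ref{epi} and \ref{proper}, which follow it.

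\begin{proof}[Proof of Proposition \ref{decode}]
The analogue of $Y_{\tau,\sigma}$ for $\overline Y$ has homotopy ring
\[
\Lambda_{\tau,\sigma}=\Lambda[t_x^{-1}:x\in\tau]/(J_y:y\notin\sigma).
\]
As $\bar\gamma$ preserves each $J_x$, and hence the radical of each $(t_x)$, it induces an automorphism of $\Lambda_{\tau,\sigma}$. By \eqref{degrees}, the map $\pi_*Y_{\tau,\sigma}\to\Lambda_{\tau,\sigma}$ is an isomorphism in degree zero.

Let $g$ be the composite of $\gamma$ with $Y\to Y_{\tau,\sigma}$. For $x\in\tau$, the degree zero element $g(t_x)t_x^{-1}$ is a unit, since its image in $\Lambda_{\tau,\sigma}$ is a unit. So $g$ extends to $Y_\tau$. On $\pi_0$ this extension is given by $\bar\gamma$, so it kills the elements $s_y^r$ of Lemma \ref{epi}. By that lemma, $\gamma$ extends to an endomorphism of $Y_{\tau,\sigma}$, and this endomorphism is an isomorphism on $\pi_0$. The maps $Y\to Y_{\tau,\sigma}$ are epimorphisms, so these extensions assemble uniquely into a natural transformation on $T$ compatible with $\gamma$.

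Now take connective covers. By \eqref{degrees}, $\tau_{\geq0}Y_{\tau,\sigma}$ is the part of $Y_{\tau,\sigma}$ with $|a|\leq0$. It contains $W_{\tau,\sigma}$, and raising the labels with $|a|<0$ to $\infty$ gives a retraction onto $W_{\tau,\sigma}$. The inclusion and the retraction are natural maps of commutative $B$--algebras, and both are isomorphisms on $\pi_0$. Composing with them, we obtain an endomorphism of the functor $W\co T\to\CAlg$. It is an isomorphism on $\pi_0$, and it is compatible with the endomorphism $\tau_{\geq0}\gamma$ of the constant functor $B$.

Apply $\mu_*$. By Lemma \ref{proper}, we obtain an endomorphism of $E$ compatible with $\tau_{\geq0}\gamma$. It is an isomorphism on $\pi_0$, because the truncation $E\to H\pi_0E$ is identified with $\mu_*W\to\mu_*H\pi_0W$.

By the choice of $P$, this endomorphism comes from an endomorphism of the functor $(C,n)\mapsto\tau_{\leq n}C$ on $\mathcal P\times\mathbb N^{\mathrm{op}}$, again compatible with $\tau_{\geq0}\gamma$. The limit over $n$ is an endomorphism $\eta$ of $U$ that is an isomorphism on $\pi_0$. Its value at the object $B\in\mathcal P$ is homotopic to $\tau_{\geq0}\gamma$. Proposition \ref{rigid} finishes the proof.
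\end{proof}

\begin{lemma}\label{epi}
Let $(\tau,\sigma)\in T$. Then $Y_\tau=Y[t_x^{-1}:x\in\tau]$, and $Y_\tau\to Y_{\tau,\sigma}$ is an epimorphism. Fix $z\in\tau$. For $y\notin\sigma$ and rational $r>0$, put $s_y^r=t^{r(\delta_y-\delta_z)}\in\pi_0Y_\tau$. A map $Y_\tau\to Z$ in $\CAlg$ extends to $Y_{\tau,\sigma}$ if and only if it kills all $s_y^r$.
\end{lemma}

\begin{proof}
Let $b=\sum_{x\in\tau}d_x\delta_x$. The $a$--summand of the localization is the colimit over $k$ of the $(a+kb)$--summands of $Y$. It is zero unless $a\in M_\tau$. If $a\in M_\tau$, then $a+kb$ has support $\tau\cup\supp a$ for large $k$. This proves the first claim.

Fix $y\notin\sigma$. Let $Y_\tau\to Y'$ delete the summands with $a_y>0$, and let $K$ be its fiber. Consider the telescope
\[
Y_\tau\xrightarrow{s_y^{1/2}}Y_\tau\xrightarrow{s_y^{1/4}}Y_\tau\xrightarrow{s_y^{1/8}}\cdots.
\]
Multiplication by $s_y^{1/2^k}$ on the $k$th term, for $k\geq0$, maps it to $K$. This map is an equivalence, because $a$ and $a-r(\delta_y-\delta_z)$ have the same label and the same weight whenever $0<r<a_y$.

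Consequently, $K\wedge_{Y_\tau}Z=0$ for every commutative $Y_\tau$--algebra $Z$ in which all $s_y^r$ vanish. Taking $Z=Y'$ shows that $Y_\tau\to Y'$ is an epimorphism. For general such $Z$, the equivalence $Z\simeq Y'\wedge_{Y_\tau}Z$ provides the extension to $Y'$. The converse is clear.

The same argument applies after the summands involving finitely many other elements outside $\sigma$ have been deleted. The algebra $Y_{\tau,\sigma}$ is the filtered colimit of these finite stages, and the lemma follows.
\end{proof}

The next lemma is a form of the fact that projective space has only constant functions and no higher coherent cohomology of its structure sheaf.

\begin{lemma}\label{proper}
The map $E\to\mu_*W$ is an equivalence, and so is the map $H\pi_0E\to\mu_*H\pi_0W$.
\end{lemma}

\begin{proof}
We first take the Kan extension along $(\tau,\sigma)\mapsto\sigma$. Its value at $\sigma$ is the limit of $W$ over the pairs $(\tau,\sigma')$ with $\sigma'\subseteq\sigma$. The inclusion of the pairs with $\sigma'=\sigma$ is a left adjoint. So this value is the finite limit
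\[
\lim_{\emptyset\neq\tau\subseteq\sigma}W_{\tau,\sigma},
\]
which we compute one summand at a time.

Let $a\neq0$ have weight zero and support in $\sigma$. Then $a$ has both positive and negative coordinates. Its summand in $W_{\tau,\sigma}$ is $E(\max(\tau\cup\supp a))$ if $\tau$ contains every $x$ with $a_x<0$, and is zero otherwise. Extend this diagram to a cube by putting $0$ at $\tau=\emptyset$. If $a_y>0$, then all edges in the direction of $y$ are equivalences. The cube is therefore cartesian, and the limit is zero.

For $a=0$ we have the diagram $\tau\mapsto E(\max\tau)$. For each $y\in\sigma$, the non-empty subsets $\tau$ with $\max\tau\leq y$ form a contractible poset. By cofinality, the limit is $\lim_{y\in\sigma}E(y)=E(\min\sigma)$.

Thus $(\mu_*W)(x)$ is the limit of $E(\min\sigma)$ over the non-empty chains $\sigma$ in $P_{\geq x}$, ordered by reverse inclusion. For $y\geq x$, consider the poset of those $\sigma$ with $\min\sigma\leq y$. The map $\sigma\mapsto\sigma\cap P_{\leq y}$ deformation retracts it onto the poset of non-empty chains in the interval $[x,y]$, which is contractible. By cofinality again, the limit is $\lim_{y\geq x}E(y)=E(x)$.

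Nothing was used about the functor $E$, so the proof also applies to $H\pi_0E$.
\end{proof}

\section{Examples in $E_\infty$ $\F_p$--DGAs}\label{examples}

In this section we identify $E_\infty$ $\F_p$--DGAs with commutative $H\F_p$--algebras. Let $A=H\F_p\wedge H\F_p$, regarded as an $H\F_p$--algebra through the left factor. We use two known results, both of which can be found in \cite{KN}. By the Hopkins--Mahowald theorem, $A$ is the free $E_2$ $H\F_p$--algebra on a class of degree one. By B\"okstedt's theorem, the homotopy ring of $\mathrm{THH}(\F_p)=H\F_p\wedge_AH\F_p$ is polynomial on a class of degree two.

\subsection{Connective covers that force quasi-isomorphism}

\begin{proof}[Proof of Theorem \ref{free}]
Let $f\co H\F_p\to B$ be the structure map and let $g$ be any other map in $\CAlg$. Together they define an $H\F_p$--algebra map $A\to B$. The maps $f$ and $g$ become homotopic in $B_1=B\wedge_AH\F_p$.

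Since $\pi_1B=0$, the map $A\to B$ is homotopic as an $E_2$ map to the composite $A\to H\F_p\to B$. Hence there is a unit-preserving equivalence of $B$--modules
\[
B_1\simeq B\wedge_{H\F_p}\mathrm{THH}(\F_p).
\]
So $\pi_*B_1$ is free over $\pi_*B$ on $1$ and on classes of positive even degrees. In particular $\pi_1B_1=0$. Extensions with this freeness property are closed under transfinite composition.

Repeat the construction transfinitely until all classes in $[H\F_p,B]$ have become equal to the structure map. Iterate this whole procedure $\omega_1$ times, taking colimits at limit stages, and call the result $B'$. The algebra $H\F_p$ is $\omega_1$--compact in $\CAlg$, since it can be built from countably many cells. Thus every map $H\F_p\to B'$ factors through an earlier stage, and so it is homotopic to the structure map. Now apply Proposition \ref{orbits}.
\end{proof}

The hypothesis on $H_1$ cannot be removed. For $B=A$, any map to a $B'$ with only one class in $[H\F_p,B']$ factors through the multiplication $A\to H\F_p$. It is therefore not injective on homotopy.

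\subsection{Counting quasi-isomorphism classes}

Put $n=4p-3$. In degrees at most $n$, the topological Andr\'e--Quillen homology of $H\F_p$ over $\Sp$ is $\F_p$ in degrees $1$ and $n$, and is zero otherwise. This is part of a calculation of Kriz and of Basterra and Mandell; see \cite{Laz} and \cite[Section 4]{Bar}.

\begin{proof}[Proof of Theorem \ref{coker}]
Let $Z_i=\map_{\CAlg}(H\F_p,\tau_{\leq i}B)$, based at the structure map. The space $Z_0$ is contractible. The Postnikov tower of $B$ consists of square-zero extensions \cite[Corollary 7.4.1.28]{HA}. So for $i\geq1$, the map $Z_i\to Z_{i-1}$ is a principal fibration whose fiber is the space of derivations from $H\F_p$ to $\Sigma^iH\pi_iB$.

For $i<n$ this fiber is $K(\pi_iB,i-1)$. Since $\pi_1B=0$, the space $Z_{n-1}$ is connected and $\pi_1Z_{n-1}\cong\pi_1Z_2\cong\pi_2B$. For $i=n$ the fiber has $\pi_0\cong\pi_nB$. Therefore $\pi_0Z_n$ is the cokernel of a natural homomorphism $\partial\co\pi_2B\to\pi_nB$.

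The universal example is the $n$th Postnikov section $B_0$ of the free commutative $H\F_p$--algebra on a class $y$ of degree two. The homotopy of a free algebra is freely generated by admissible Dyer--Lashof operations \cite{BMMS}. Thus $\pi_*B_0$ has a basis consisting of powers of $y$ and the class $\beta\mathrm Q^2y$ in degree $n$. It follows that $\partial=c\,\beta\mathrm Q^2$ for some $c\in\F_p$.

Suppose that $c=0$. For $B=B_0$, a generator of $\pi_1Z_2$ then lifts to a loop in $Z_n$. Such a loop is a map of commutative $H\F_p$--algebras $\mathrm{THH}(\F_p)\to B_0$. Its composite to $\tau_{\leq2}B_0$ does not factor through $H\F_p$, so it is non-zero on $\pi_2$. Thus $y$ is in the image, and so is $\beta\mathrm Q^2y$. This contradicts $\pi_n\mathrm{THH}(\F_p)=0$. Hence $c\neq0$.
\end{proof}

\begin{example}
The condition in Corollary \ref{iff} cannot be read off from the homology ring. For the algebra $B_0$ above, $\beta\mathrm Q^2$ is onto, so $\mathcal T(X)$ has one element for every $X$ with connective cover $B_0$. On the formal commutative DGA with the same homology ring, $\beta\mathrm Q^2y=0$, since $y$ comes from the evenly graded DGA $\F_p[y]$. That DGA is the connective cover of an $X$ for which $\mathcal T(X)$ has $p$ elements.
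\end{example}

\begin{proof}[Proof of Corollary \ref{card}]
Let $V$ be an $\F_p$--vector space and let $B$ be the trivial square-zero extension $\F_p\oplus\Sigma^nV$. Theorem \ref{coker} identifies $[H\F_p,B]$ with $V$, equivariantly for $\mathrm{GL}(V)$.

If $\kappa$ is infinite, take $V$ of dimension $\kappa$ and use Theorem \ref{main}(2). If $\kappa$ is finite, take $V$ of dimension $\kappa-1$. The group of invertible upper triangular matrices has $\kappa$ orbits on $V$, and we apply Theorem \ref{main}(3) to its image in $\Aut(B)$.
\end{proof}

\section{Proof of Theorem \ref{spectra}}\label{proof}

We may assume that $B\neq0$. We enlarge $Y$ so that every self-equivalence is forced to satisfy the hypothesis of Proposition \ref{decode}. As in Frucht's realization of groups by graphs \cite{Frucht}, we break the unwanted symmetries by attaching pieces of different sizes.

Let $I=P\sqcup\{1,2\}$ and put $J_1=J_2=0$. Well-order $I$ so that $2$ is the last element. Choose infinite cardinals $\kappa_i$ with
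\[
\kappa_i>|\pi_*Y|+\sum_{j<i}\kappa_j.
\]
Let $V_i$ be a set of $\kappa_i$ variables of degree $-2$.

We have a commutative $\overline Y$--algebra with homotopy ring $\Lambda/J_i$, and it is an $H\Z$--algebra. Its smash product over $H\Z$ with the formal polynomial DGA $\Z[V_i]$ has homotopy ring $(\Lambda/J_i)[V_i]$. Let $N_i$ be the fiber of the map that sends the variables to zero, regarded as a non-unital commutative $Y$--algebra. Put
\[
X=Y\vee\bigvee_{i\in I}N_i,
\]
with zero products between different $N_i$. Precisely, $X$ is the unitalization over $Y$ of the filtered colimit of the finite products of the $N_i$.

The algebra $Y$ is a retract of $X$, and $\tau_{\geq0}X=B$. Write $\Pi=\pi_*X$, and let $\mathfrak n$ be the kernel of $\pi_*Y\to\Lambda$. There are surjective ring maps
\[
q_i\co\Pi\to(\Lambda/J_i)[V_i],
\]
where $q_i$ kills $\pi_*N_j$ for $j\neq i$.

\begin{proof}[Proof of Theorem \ref{spectra} for trivial $G$]
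Let $\alpha$ be a self-equivalence of $X$, and let $z\in\Pi$ be homogeneous. The set $z\cdot\pi_*N_j$ is zero if $q_j(z)=0$, and has cardinality $\kappa_j$ otherwise. So $z\Pi$ has cardinality less than $\kappa_i$ if and only if $z$ lies in
\[
K_i=\bigcap_{j\geq i}\ker q_j=\mathfrak n\oplus\bigoplus_{j<i}\pi_*N_j.
\]
The second equality uses $J_2=0$. Hence $\alpha_*$ carries each $K_i$ onto itself.

In particular it preserves $\ker q_2=K_2$. If $i\neq2$ has successor $i'$, then $K_{i'}/K_i\cong\pi_*N_i$ has annihilator $\ker q_i$, so this ideal is preserved as well. For $i\neq2$, the sum $\ker q_i+\ker q_2$ is the kernel of $\Pi\to\Lambda/J_i$. Taking $i=1$ shows that $\alpha_*$ induces an automorphism of $\Lambda$. Taking $i=x\in P$ shows that this automorphism carries $J_x$ onto itself.

Therefore the composite $\gamma\co Y\to X\xrightarrow{\alpha}X\to Y$ satisfies the hypothesis of Proposition \ref{decode}. We conclude that $\tau_{\geq0}\alpha\simeq\tau_{\geq0}\gamma$ is homotopic to the identity.
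\end{proof}

For the general case, call a degree-preserving additive endomorphism $\phi$ of a non-unital graded ring a \emph{multiplier} if $\phi(zw)=\phi(z)w=z\phi(w)$ for all $z$ and $w$. If no non-zero element annihilates the whole ring, then any two multipliers commute, since
\[
\phi\phi'(z)\,w=\phi'(z)\phi(w)=\phi'(\phi(z)w)=\phi'\phi(z)\,w.
\]

\begin{proof}[Proof of Theorem \ref{spectra} for general $G$]
Deleting the summands with $a\neq0$ gives an augmentation $Y\to B$. So $X=B\vee N$, where $N$ is a non-unital commutative $B$--algebra with $\pi_*N=\Pi_{<0}$. Choose a representative for each $g\in G$, and let $g^*N$ denote restriction of scalars along it. Put
\[
X_G=B\vee\bigvee_{g\in G}g^*N,
\]
with zero products between different summands $g^*N$. Then $\tau_{\geq0}X_G=B$. Restriction along an element of $G$ permutes these summands up to equivalence, so every element of $G$ extends to a self-equivalence of $X_G$.

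Conversely, let $\alpha$ be a self-equivalence of $X_G$. The non-unital ring $\pi_{<0}X_G$ is a direct sum of copies of $\Pi_{<0}$ indexed by $G$. The projections $p_g$ onto these copies are idempotent multipliers, and so is $\phi=\alpha_*p_1\alpha_*^{-1}$. By Lemma \ref{indec} below, $\phi$ commutes with each $p_g$ and restricts to $0$ or $1$ on each copy. The image of $\phi$ is isomorphic to $\Pi_{<0}$, so the same lemma shows that it is exactly one copy, say the one indexed by $g$.

It follows that the composite
\[
X=B\vee N\to X_G\xrightarrow{\alpha}X_G\to B\vee g^*N\xrightarrow{g\vee\mathrm{id}}B\vee N=X
\]
is an equivalence. Its connective cover is $g\circ\tau_{\geq0}\alpha$. By the case already proved, this is the identity in $\Aut(B)$. Thus $\tau_{\geq0}\alpha=g^{-1}\in G$.
\end{proof}

One algebraic lemma remains.

\begin{lemma}\label{indec}
No non-zero element of $\Pi_{<0}$ annihilates $\Pi_{<0}$. If $\pi_0B$ has no idempotents other than $0$ and $1$, then the only idempotent multipliers of $\Pi_{<0}$ are $0$ and $1$.
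\end{lemma}

\begin{proof}
Suppose that $z\in\Pi_{<0}$ annihilates $\Pi_{<0}$. Multiplying by a variable in $V_i$ shows that $q_i(z)=0$ for all $i$, so $z\in\mathfrak n\subseteq\pi_*Y$. The ring $\pi_*Y$ is $\Gamma$--graded, and multiplication by $t^{ka}$ is injective on the $a$--summand for all $k\geq1$. Hence $z=0$.

Let $\phi$ be an idempotent multiplier, and let $v,v'\in V_i$ be distinct. Applying $q_i$ to $\phi(v)v'=v\phi(v')$ shows that $q_i\phi(v)=c_iv$, where $c_i$ has degree zero and so lies in $\pi_0B$. Applying $q_i$ to $\phi(z)v=z\phi(v)$ then gives
\[
q_i\phi(z)=c_iq_i(z)\qquad\text{for all }z\in\Pi_{<0}.
\]
So $c_i$ is idempotent, and is $0$ or $1$. Choose $y\in P$ with $y\neq i$, so that $t_y\notin J_i$. Comparing the constant terms of $q_i\phi(t_y)$ and $q_1\phi(t_y)$ in $\Lambda/J_i$ shows that $c_i=c_1$. After replacing $\phi$ by $1-\phi$ if necessary, all $c_i$ are zero. Then $\phi$ takes values in $\mathfrak n$.

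An element of $\mathfrak n$ of negative degree is nilpotent. Indeed, it is a finite sum of terms $ct^a$, where $c$ has positive degree in one of the truncated algebras $E(x)$. An idempotent multiplier is multiplicative, so for each monomial $t^a\in\Pi_{<0}$ we have $\phi(t^{ka})=\phi(t^a)^k=0$ for large $k$. Therefore $\phi(z)t^{ka}=z\phi(t^{ka})=0$ for all $z$. By the injectivity noted above, every component of $\phi(z)$ vanishes. Thus $\phi=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} C. Barlasov, \emph{On topological Andr\'e--Quillen homology of Eilenberg--MacLane spectra}, arXiv:2603.18932.

\bibitem{BK} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. 23 (2012), 42--68.

\bibitem{Bay} H. \"O. Bay\i nd\i r, \emph{Topological equivalences of E-infinity differential graded algebras}, Algebr. Geom. Topol. 18 (2018), 1115--1146.

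\bibitem{BL} H. \"O. Bay\i nd\i r and M. Land, \emph{Towards the classification of DGAs with polynomial homology}, arXiv:2509.14015.

\bibitem{Breen} L. Breen, \emph{Extensions du groupe additif}, Publ. Math. IH\'ES 48 (1978), 39--125.

\bibitem{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{DS} D. Dugger and B. Shipley, \emph{Topological equivalences for differential graded algebras}, Adv. Math. 212 (2007), 37--61.

\bibitem{Frucht} R. Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. 6 (1939), 239--250.

\bibitem{GR} O. Gabber and L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{GS} M. Gerstenhaber and S. D. Schack, \emph{On the deformation of algebra morphisms and diagrams}, Trans. Amer. Math. Soc. 279 (1983), 1--50.

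\bibitem{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, Compos. Math. 158 (2022), 1683--1712.

\bibitem{Lawson} T. Lawson, \emph{Adjoining roots in homotopy theory}, preprint, 2020.

\bibitem{Laz} A. Lazarev, \emph{Cohomology theories for highly structured ring spectra}, arXiv:math/0211275.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Ker} J. Lurie, \emph{Kerodon}, \texttt{kerodon.net}.

\bibitem{Nik} T. Nikolaus, \emph{Stable $\infty$--operads and the multiplicative Yoneda lemma}, arXiv:1608.02901.

\bibitem{RS} B. Richter and B. Shipley, \emph{An algebraic model for commutative $H\Z$--algebras}, Algebr. Geom. Topol. 17 (2017), 2013--2038.

\bibitem{Stanley} R. P. Stanley, \emph{Combinatorics and commutative algebra}, second edition, Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
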